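\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\newcommand{\hAlt}{\widehat{\Alt}}
\newcommand{\hS}{\widehat S}
\newcommand{\cB}{\mathcal B}
\newcommand{\ab}{\mathrm{ab}}

\title{Finite Groups Whose Generator Rank Is Superlinear in Their Deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generator rank of a finite group is not bounded by
any linear function of its deficiency. For every large $k$, we construct
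a finite perfect group $G$ which has a presentation with at most $k$
more relations than generators and satisfies
\[
 d(G)\ge c\,\frac{k^{3/2}}{\log k},
\]
where $c>0$ is an absolute constant. For a finite nilpotent group with
such a presentation, the Golod--Shafarevich inequality gives
$d(G)=O(\sqrt k)$. Our groups are central extensions of direct powers
of alternating groups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and basic notation}

For a finitely presented group $G$, write $d(G)$ for the least size of
a generating set. The deficiency $\df(G)$ is the maximum of $n-r$ over
the presentations of $G$ with $n$ generators and $r$ relations. All
presentations in this paper are presentations of abstract groups. A
finite group has $\df(G)\le0$, and every nonpositive value occurs
\cite{Gardam}. We study the function
\[
 f(k)=\sup\{d(G):G\text{ finite},\ \df(G)\ge-k\}.
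\]

The case $k=0$ is an old problem. Mennicke \cite{Mennicke} found finite
groups of deficiency zero which need three generators, and no example
needing four is known; see \cite{JohnsonRobertson,HNO}. The available
upper bound concerns only the abelianization. By the theorem of Golod
and Shafarevich \cite{GolodShafarevich}, as refined by Gasch\"utz and
Vinberg, a minimal pro-$p$ presentation of a finite $p$-group of
generator rank $d\ge1$ has more than $d^2/4$ relations; see
\cite{Ershov}. Applied to the maximal $p$-quotients of a finite group
$G$ with $\df(G)\ge-k$, this gives
\begin{equation}\label{eq:GS}
 d(G^{\ab})<2+2\sqrt{k+1}.
\end{equation}
For nilpotent $G$ this bounds $d(G)$, and elementary abelian groups
show that the order $\sqrt k$ is attained. We know of no published
lower bound for $f(k)$ of larger order.

Crown theory indicates where a large generator rank can hide from
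\eqref{eq:GS}. By the work of Dalla Volta and Lucchini
\cite{DallaVoltaLucchini}, the rank of a finite group is attained on a
quotient which is a crown-based power. The simplest crown-based powers
with nonabelian socle are the direct powers $S^t$ of a nonabelian simple
group, whose ranks were determined by Hall \cite{Hall}. Wiegold
\cite{Wiegold} asked about the deficiency of direct powers of perfect
groups, and Gruenberg and Kov\'acs \cite{GruenbergKovacs} studied
relation modules of direct products. Bridson \cite{Bridson} showed that,
for a fixed finitely presented group $H$ with $H_1(H)=H_2(H)=0$, the
power $H^t$ has a presentation with $O(\log t)$ generators and
$O((\log t)^3)$ relations. For nontrivial finite $H$, this bound on the
number of relations is cubic in the rank.

We let the simple group vary, and obtain a deficiency that is sublinear
in the rank.

\begin{theorem}\label{thm:construction}
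There is an absolute constant $C$ with the following property. For every
sufficiently large power $k$ of $4$, there are an integer $N$ with
$k^6\le N\le3k^6$ and a finite perfect central extension $G$ of
\[
 \Alt(N)^t,\qquad t=2^{k^{15/2}},
\]
such that $G$ has a presentation with $k^2+3$ generators and at most
$k^2+Ck$ relations.
\end{theorem}

\begin{theorem}\label{thm:rank}
There is an absolute constant $c>0$ such that, for every sufficiently
large integer $k$, some finite perfect group $G$ satisfies
\[
 \df(G)\ge-k,\qquad d(G)\ge c\,\frac{k^{3/2}}{\log k}.
\]
In particular, $f(k)/k\to\infty$.
\end{theorem}

Thus \eqref{eq:GS} does not extend to $d(G)$, even if its right side is
replaced by an arbitrary linear function of $k$. Both theorems are
proved in Section~\ref{sec:proof}. They fall short of the four-generator
problem, and they do not decide whether $f$ takes finite values.

\begin{question}
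Is there an integer $k$ for which the finite groups of deficiency at
least $-k$ have unbounded generator rank?
\end{question}

The construction has three ingredients. In Section~\ref{sec:grid} we
show that, in a group containing $\Alt(N)$, one relation can enforce on
the order of $N^2$ commutation statements of a certain shape. In
Section~\ref{sec:recognition} we recognize a central extension of
$\Alt(N)^{2^M}$, once $M$ individual splittings are in place, from
$O(M^{\log_23})$ such statements. In Section~\ref{sec:proof} we adjoin
generators in batches. The one relation charged to each new generator
makes it commute with a large subgroup, and at the same time eliminates
a generator of the preceding batch.

Combining relators which have different centralizers, and using
symmetry to propagate commutation relations, are established techniques;
see Campbell and Robertson \cite{CampbellRobertson} and Guralnick,
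Kantor, Kassabov and Lubotzky \cite{GKKL}. The recursion in
Lemma~\ref{lem:three} follows Karatsuba's multiplication algorithm
\cite{Karatsuba}, and its basic step is a group-theoretic analogue of an
observation of Schmitt and Vogel \cite{SchmittVogel} on radicals of
ideals. Apart from textbook facts, the only published result needed in
the proofs is the theorem of \cite{GKKL} that $\Alt(N)$, for $N\ge5$,
has a presentation with $3$ generators and $7$ relations.

Permutations act on the right. We put $g^h=h^{-1}gh$ and
$[g,h]=g^{-1}g^h$. For a subgroup $B$, we put
\[
 [g,B]=\langle g^{-1}g^s:s\in B\rangle;
\]
this subgroup is normalized by $B$. Two subgroups \emph{commute} if they
commute elementwise, and two homomorphisms commute if their images do.
All implied constants are absolute.

\section{Marked groups and supports}\label{sec:marked}

This section fixes the setting in which relations will be imposed.

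\subsection{Alternating groups and their covers}

A family of $3$-cycles whose supports form a connected hypergraph on a
set $Y$ generates $\Alt(Y)$. For $|A|\ge8$, the universal central
extension of $\Alt(A)$ is a double cover, denoted by $\hAlt(A)$. In it,
a product of two or of six disjoint transpositions lifts to elements of
order $4$; see \cite[Section~33]{Aschbacher}. For $Y\subseteq A$ with
$|Y|\ge5$, the preimage $\hAlt(Y)$ of $\Alt(Y)$ is therefore perfect,
and no proper subgroup of it maps onto $\Alt(Y)$.

An element of order $3$ in $\Alt(A)$ has a unique lift of order $3$,
which we denote by the same letter. By uniqueness, this lift is
centralized by the preimage of the centralizer of the element.

If $|Y|=5$ and $q$ is a $3$-cycle moving at least two points of $Y$, then
\begin{equation}\label{eq:generation}
 [q,\hAlt(Y)]=\hAlt(Y\cup\supp q).
\end{equation}
Indeed, let $R$ be the image of the left side in $\Alt(A)$. If
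$\supp q\subseteq Y$, then $R$ is a nontrivial normal subgroup of
$\Alt(Y)$. Otherwise $R$ moves the point of $\supp q$ outside $Y$, so
$R\Alt(Y)=\Alt(Y\cup\supp q)$, and $R$ is normal in this simple group.

\begin{lemma}\label{lem:central}
Let $G$ be a group.
\begin{enumerate}
\item Let $K_1,K_2\le G$ commute, and let $|A|\ge8$. Every homomorphism
$\hAlt(A)\to K_1K_2$ is the pointwise product of homomorphisms
$\hAlt(A)\to K_1$ and $\hAlt(A)\to K_2$.
\item Let $L$ be perfect, and let $\varphi,\varphi',\psi,\psi':L\to G$
be homomorphisms with $\varphi(q)\varphi'(q)=\psi(q)\psi'(q)$ for all
$q\in L$. If each of $\varphi,\psi$ commutes with each of
$\varphi',\psi'$, then $\varphi=\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication map $K_1\times K_2\to K_1K_2$ is a central extension,
and every central extension of $\hAlt(A)$ splits. This proves (1). In
(2), the element $\psi(q)^{-1}\varphi(q)=\psi'(q)\varphi'(q)^{-1}$ is
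central in $\langle\varphi(L),\psi(L)\rangle$. Hence $\varphi$ and
$\psi$ agree on commutators.
\end{proof}

\subsection{Supports}

Fix a set $X$ of size $N\ge10^4$, and put $S=\Alt(X)$ and
$\hS=\hAlt(X)$. Fix also a finite set $\cB$, whose elements are called
\emph{bits}, and put $\Omega=\{0,1\}^{\cB}$. For $e\in\cB$ and $s$ in
$S$ or $\hS$, let $s_e\in S^\Omega$ be the function equal to the image
of $s$ in $S$ where $\omega_e=1$, and equal to $1$ where $\omega_e=0$.

\begin{definition}
A \emph{marked group} is a group $G$ containing $S$, together with a
homomorphism $\pi:G\to S^\Omega$ whose restriction to $S$ is the diagonal
embedding. An element or subgroup of $G$ is \emph{supported on}
$D\subseteq X$ if it commutes with $\Alt(X\setminus D)$.
\end{definition}

To \emph{impose $r$ relations} on a marked group is to factor out the
normal closure of $r$ elements of $\ker\pi$. The quotient is again
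marked. We keep the same names for the images of elements, subgroups
and homomorphisms. Equalities, commutation statements and statements
about supports all pass to the quotient.

We use two properties of supports without further comment. If $g$ is
supported on $D$ and $s\in S$, then $g^s$ is supported on $D^s$ and
depends only on the restriction of $s$ to $D$. If $g$ is supported on
both $D$ and $D'$, and $|D\cup D'|\le N-3$, then $g$ is supported on
$D\cap D'$.

\section{Imposing many commutation relations at once}\label{sec:grid}

Throughout this section, $G$ is a marked group. We first prove the
compression statement, and then record the two forms in which it will
be applied.

\begin{definition}
A \emph{problem} in $G$ is a tuple $(g,h,I,J)$, where $g,h\in G$ and
$I,J$ are disjoint subsets of $X$ of size at most $30$, such that:
\begin{itemize}
\item $\pi(g)$ and $\pi(h)$ commute;
\item for some $D\subseteq X\setminus(I\cup J)$ with $|D|\le N/2$, the
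element $g$ is supported on $D\cup I$ and $h$ is supported on $D\cup J$.
\end{itemize}
The problem is \emph{solved} in a quotient of $G$ if $[g,\Alt(I)]$ and
$[h,\Alt(J)]$ commute there.
\end{definition}

\begin{proposition}\label{prop:grid}
Any family of $T$ problems in $G$ can be solved by imposing at most
$1+10^5\,T/N^2$ relations.
\end{proposition}

\begin{proof}
Put $n=\lfloor N/250\rfloor$. Since $n^2\ge N^2/10^5$, it suffices to
solve $n^2$ problems with one relation. Index them by the pairs $(i,j)$
with $1\le i,j\le n$, adding trivial problems if necessary.

\medskip\noindent\textbf{1. Defining the relation.}
Choose pairwise disjoint subsets $D,I_1,\ldots,I_n,J_1,\ldots,J_n$ of
$X$ with
\[
 |D|=\lceil N/2\rceil,\qquad |I_i|=30,\qquad |J_j|=90.
\]
Regard $J_j$ as three copies of a $30$-element set. Every permutation of
the three copies lies in $\Alt(J_j)$. Conjugating a problem by an
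element of $S$ does not affect whether it is solved. We may thus assume
that, in the problem $(g,h,I,J)$ with index $(i,j)$, we have
$I\subseteq I_i$, the set $J$ lies in the first copy in $J_j$, and $g,h$
are supported on $D\cup I$ and $D\cup J$, respectively.

Let $h_1=h,h_2,h_3$ be the conjugates of $h$ under the permutations of
the three copies, and set
\[
 z=h_1^{-1}h_2,\qquad t_{ij}=g^{z}g^{-1}.
\]
The element $g$ commutes with $\Alt(J_j)$, so $\pi(g)$ commutes with
every $\pi(h_l)$. Thus $t_{ij}\in\ker\pi$, and $t_{ij}$ is supported on
$D\cup I_i\cup J_j$. We impose the relation
\begin{equation}\label{eq:grid}
 R_1R_2\cdots R_n=1,\qquad\text{where }R_i=t_{i1}t_{i2}\cdots t_{in}.
\end{equation}

\medskip\noindent\textbf{2. Separating the terms.}
Fix $i$ and $s\in\Alt(I_i)$. Since $s$ commutes with $R_{i'}$ for
$i'\ne i$, relation \eqref{eq:grid} gives $R_i^s=R_i$. We prove by
induction on $j$ that $t_{ij}^s=t_{ij}$, and that $u=g^{-1}g^s$ commutes
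with $z$, where $g$ and $z$ belong to the index $(i,j)$.

Put $V=t_{i,j+1}\cdots t_{in}$. By induction, $t_{ij}V=t_{ij}^sV^s$. As
$s$ commutes with $z$, it follows that
\begin{equation}\label{eq:peel}
 g\,u^z\,(g^s)^{-1}=t_{ij}^{-1}t_{ij}^s=V(V^s)^{-1}.
\end{equation}
The elements $g,g^s,V,V^s$ commute with $\Alt(J_j)$. Hence both $u$ and
$u^z$ commute with $\Alt(J_j)$. For $\sigma\in\Alt(J_j)$ we obtain
$u^{z^\sigma}=(u^z)^\sigma=u^z$, so $u$ commutes with
$z^\sigma(z^\tau)^{-1}$ for all $\sigma,\tau\in\Alt(J_j)$. The identity
\[
 z=(h_1^{-1}h_3)(h_2^{-1}h_3)^{-1}
\]
shows that $z$ itself has this form. Thus $u$ commutes with $z$, and
\eqref{eq:peel} gives $t_{ij}^s=t_{ij}$. This completes the induction.

Finally, $u$ commutes with all $\Alt(J_j)$-conjugates of $z$. For
$\sigma\in\Alt(J)$ we have $h_2^\sigma=h_2$, so
$h^{-1}h^\sigma=z(z^\sigma)^{-1}$ commutes with $u$. Every problem is
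therefore solved.
\end{proof}

\begin{lemma}\label{lem:support}
Let $I\subseteq D\subseteq X$, with $|I|\le30$ and $|D|\le N/2$. Suppose
that $g\in G$ is supported on $D$ and that $\pi(g)\in\Alt(I)^\Omega$.
After solving at most $|D|$ problems, the subgroup $[g,\Alt(I)]$ is
supported on $I$.
\end{lemma}

\begin{proof}
Choose a $5$-element set $J$ outside $D$ and distinct $v,v'\in J$. For
each $p\in D\setminus I$, solve the problem $(g,(p,v,v'),I,J)$. By
\eqref{eq:generation}, the subgroup $[g,\Alt(I)]$ then commutes with
every $\Alt(J\cup\{p\})$. It also commutes with $\Alt(X\setminus D)$,
and these groups generate $\Alt(X\setminus I)$.
\end{proof}

For the second application, suppose that $X$ contains a set
$A\times\{1,\ldots,r\}$ with $|A|\ge40$ and $r\le5$. Let
$\delta:\Alt(A)\to S$ be the action on the first coordinate, and let
$A_0\subseteq A$ have at most $15$ elements. Call a homomorphism
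$\varphi:\hAlt(A)\to G$ \emph{local} if
\[
 \varphi(q)^{\delta(s)}=\varphi(q^s)
 \qquad\bigl(q\in\hAlt(A),\ s\in\Alt(A\setminus A_0)\bigr),
\]
and if, for each $3$-cycle $q$, the element $\varphi(q)$ is supported on
$(A_0\cup\supp q)\times\{1,\ldots,r\}$.

\begin{lemma}\label{lem:local}
Let $\varphi,\psi$ be local homomorphisms such that $\pi\varphi$ and
$\pi\psi$ commute. After solving $O(1)$ problems, $\varphi$ and $\psi$
commute.
\end{lemma}

\begin{proof}
Let $Y,Y'$ be disjoint $5$-element subsets of $A\setminus A_0$, and let
$p,p'\in A\setminus(Y\cup Y')$, possibly equal. Choose a $3$-cycle $q$
through $p$ and two points of $Y$, and a $3$-cycle $q'$ through $p'$ and
two points of $Y'$. Then
\[
 \bigl(\varphi(q),\ \psi(q'),\ Y\times\{1,\ldots,r\},\
        Y'\times\{1,\ldots,r\}\bigr)
\]
is a problem. Once it is solved, \eqref{eq:generation} shows that
$\varphi(\hAlt(Y\cup\{p\}))$ and $\psi(\hAlt(Y'\cup\{p'\}))$ commute.

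The group $\Alt(A\setminus A_0)$ has $O(1)$ orbits on the tuples
$(Y,Y',p,p')$. Solve one problem for each orbit; by conjugation, the
conclusion holds for all tuples. Varying $p$ and $p'$, we see that
$\varphi(\hAlt(A\setminus Y'))$ commutes with
$\psi(\hAlt(A\setminus Y))$. Given any two $3$-cycles in $\Alt(A)$, we
can choose $Y$ and $Y'$ disjoint from both supports. The lemma follows.
\end{proof}

\section{Recognizing a central extension of a direct power}\label{sec:recognition}

We first decompose $S$ along one bit, and then show how to make the
decompositions along different bits compatible. A \emph{round} is a
family of problems which are solved together. The problems of a later
round may depend on the conclusions of the earlier rounds.

\subsection{Splitting along one bit}

\begin{definition}
A \emph{splitting} of a bit $e$ in a marked group $G$ is a pair of
commuting homomorphisms $\theta_e,\theta_e':\hS\to G$ whose pointwise
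product is the covering map $\hS\to S\le G$, and which satisfy
$\pi\theta_e(s)=s_e$.
\end{definition}

For a splitting we have $\theta_e(q)^s=\theta_e(q^s)$ for all $s\in S$.
In particular, if $q$ has order $3$, then $\theta_e(q)$ is supported on
$\supp q$.

\begin{proposition}\label{prop:bit}
Let $a\in G$ be supported on a set $E$ with $|E|\le N/4$, and let
$\gamma$ be a $3$-cycle in $\Alt(E)$. Suppose that, for every
$\omega\in\Omega$, the permutation $\pi(a)(\omega)$ agrees with
$\gamma^{\omega_e}$ on $\supp\gamma$. After four rounds of $O(|E|)$
problems each, the bit $e$ has a splitting.
\end{proposition}

\begin{proof}
\noindent\textbf{1. Producing an element of small support.}
Choose a $5$-element set $I$ outside $E$, identify it with
$\{1,\ldots,5\}$, and put $B=\Alt(I\cup\supp\gamma)$. The functions in
$\pi(\langle B,B^a\rangle)$ depend only on $\omega_e$, so they form a
subgroup of $B\times B$. This subgroup properly contains the diagonal,
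and hence equals $B\times B$. Thus there is an element
$g\in\langle B,B^a\rangle$ with $\pi(g)=(1,2,3)_e$. It is supported on
$E\cup I$.

Put $R=[g,\Alt(I)]$, and choose $s\in S$ fixing $E$ pointwise with
$I^s\cap I=\varnothing$. In the first round, apply
Lemma~\ref{lem:support} to $g$ and also solve $(g,g^s,I,I^s)$. Then $R$
is supported on $I$ and commutes with $R^s$. By \eqref{eq:generation},
we can choose $c\in R$ with $\pi(c)=(1,2,3)_e$. Conjugating the pair
$(c,c^s)$ shows that $c^{s_1}$ and $c^{s_2}$ commute whenever
$s_1,s_2\in S$ and $I^{s_1}\cap I^{s_2}=\varnothing$.

\medskip\noindent\textbf{2. Nine local homomorphisms.}
Choose a subset $A\times\{1,\ldots,5\}$ of $X$ with $|A|=40$, and take
$A_0=\varnothing$ in the definition of a local homomorphism. For
$p\in A$, let $c_p$ be the conjugate of $c$ by an element of $S$ sending
each $i\in I$ to $(p,i)$. The elements $c_p$ commute with each other and
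are permuted by $\delta(\Alt(A))$. Hence $W=\prod_{p\in A}c_p$ commutes
with $\delta(\Alt(A))$.

Let $\lambda_j:\hAlt(A)\to S$ be the action on the layer
$A\times\{j\}$. For $1\le i,j\le3$, define
\[
 \varphi_{ij}(q)=\lambda_j(q)^{W^{i-j}}.
\]
These homomorphisms are local, because the factors $c_p$ with
$p\notin\supp q$ may be omitted from $W$. The permutation
$\pi\varphi_{ij}(q)(\omega)$ is $q$ acting on layer $i$ if $\omega_e=1$,
and on layer $j$ if $\omega_e=0$. In the second round, use
Lemma~\ref{lem:local} to arrange that
\begin{equation}\label{eq:orthogonal}
 \varphi_{ij}\text{ commutes with }\varphi_{i'j'}
 \qquad\text{whenever }i\ne i'\text{ and }j\ne j'.
\end{equation}

\medskip\noindent\textbf{3. Two identities.}
For a local homomorphism $\varphi$, put
$\varphi^\perp(q)=\varphi(q)^{-1}\delta(q)$. Since $\varphi(q)$ and
$\delta(q)$ act in the same way on the image of $\varphi$, the map
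$\varphi^\perp$ is a local homomorphism commuting with $\varphi$.
Suppose that $\varphi,\psi$ are local and $\pi\varphi=\pi\psi$. By
Lemma~\ref{lem:local}, after $O(1)$ problems $\varphi$ commutes with
$\psi^\perp$ and $\psi$ commutes with $\varphi^\perp$.
Lemma~\ref{lem:central}(2) then gives $\varphi=\psi$.

By \eqref{eq:orthogonal}, the four pointwise products below are local
homomorphisms, and the two sides of each equation agree after applying
$\pi$. In the third round we therefore obtain
\[
 \varphi_{11}\varphi_{23}=\varphi_{21}\varphi_{13},\qquad
 \varphi_{21}\varphi_{32}=\varphi_{22}\varphi_{31}.
\]
Consequently, we may define
\begin{align*}
 \alpha(q)&=\varphi_{21}(q)^{-1}\varphi_{11}(q)
           =\varphi_{13}(q)\varphi_{23}(q)^{-1},\\
 \beta(q)&=\varphi_{22}(q)^{-1}\varphi_{21}(q)
           =\varphi_{31}(q)\varphi_{32}(q)^{-1}.
\end{align*}
Let $K_1$ and $K_2$ be generated by the elements $\alpha(q)$ and
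$\beta(q)$, respectively. The expressions on the right and
\eqref{eq:orthogonal} show that $K_1$ and $K_2$ commute. Moreover,
$\pi(K_1)$ is trivial where $\omega_e=0$, and $\pi(K_2)$ is trivial
where $\omega_e=1$.

The products $\beta(q)\alpha(q)=\lambda_2(q)^{-1}\lambda_1(q)$ generate
the direct product of the images of $\lambda_1$ and $\lambda_2$, since
inversion is not an automorphism of the simple group $\Alt(A)$. By
Lemma~\ref{lem:central}(1), we can write
$\lambda_1=\vartheta\vartheta'$ with $\vartheta:\hAlt(A)\to K_1$ and
$\vartheta':\hAlt(A)\to K_2$. Then
\[
 \pi\vartheta(q)=\lambda_1(q)_e,\qquad
 \vartheta(q)^{\lambda_1(s)}=\vartheta(q^s),\qquad
 \vartheta'(q)^{\lambda_1(s)}=\vartheta'(q^s).
\]

\medskip\noindent\textbf{4. Passing from one layer to $X$.}
The image of $\vartheta$ is supported on $A\times\{1,\ldots,5\}$. In the
fourth round, for each $5$-element set $Y\subseteq A$, apply
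Lemma~\ref{lem:support} to $Y\times\{1\}$ and $\vartheta(q)$, where $q$
is a $3$-cycle in $\Alt(Y)$. By \eqref{eq:generation}, the group
$\vartheta(\hAlt(Y))$ becomes supported on $Y\times\{1\}$. Now fix a
$3$-cycle $q\in\Alt(A)$. Intersecting supports, we see that
$\vartheta(q)$, and hence also $\vartheta'(q)$, is supported on the
three points $\supp q\times\{1\}$.

Any two elements $\vartheta(q)^s$ and $\vartheta'(q)^{s'}$, with
$s,s'\in S$, now commute. Indeed, after a simultaneous conjugation we
may assume that $s$ and $s'$ map $\supp q\times\{1\}$ into
$A\times\{1\}$. We may then replace $s,s'$ by elements of the image of
$\lambda_1$, so that the two elements lie in $K_1$ and $K_2$.

The $S$-conjugates of $\vartheta(q)$ and those of $\vartheta'(q)$ thus
generate two commuting subgroups. Their product contains all $3$-cycles,
and hence contains $S$. Their images under $\pi$ are trivial where
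$\omega_e=0$ and where $\omega_e=1$, respectively.
Lemma~\ref{lem:central}(1), applied to $\hS\to S$, gives the splitting.
\end{proof}

\subsection{Making two abelian subgroups commute}

Treating every pair of bits separately would require too many problems.
The next lemma supplies the necessary saving.

\begin{lemma}\label{lem:three}
Let $U,V$ be finite abelian subgroups of coprime orders in a group. Let
$u_1,\ldots,u_n\in U$ and $v_1,\ldots,v_n\in V$, where $n=2^m$. There is
a set of at most $3^m$ pairs in $U\times V$ such that, in any quotient
where each of these pairs commutes, every $u_i$ commutes with every
$v_j$.
\end{lemma}

\begin{proof}
We first show that, for $u,u'\in U$ and $v,v'\in V$,
\begin{equation}\label{eq:three}
 [u,v]=[u',v']=[uu',vv']=1
 \quad\Longrightarrow\quad [u,v']=[u',v]=1.
\end{equation}
Put $w=(v')^{-1}$. The third equation gives $(uu')^v=(uu')^w$. By the
first two, this reads $u(u')^v=u^wu'$, so
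\[
 [u,w]=(u')^v(u')^{-1}.
\]
The right side commutes with $u$ and with $w$. Therefore the order of
$[u,w]$ divides the orders of both $u$ and $w$, and both sides are
trivial. This proves \eqref{eq:three}, also in every quotient.

The case $m=0$ of the lemma is clear. For $m>0$, divide the two lists
into halves $(u_i),(u_i')$ and $(v_j),(v_j')$. Apply induction to
$(u_i)$ and $(v_j)$, to $(u_i')$ and $(v_j')$, and to $(u_iu_i')$ and
$(v_jv_j')$. Implication \eqref{eq:three} gives the remaining
commutation relations.
\end{proof}

\subsection{Combining splittings}

Suppose that a splitting has been chosen for each bit in a set
$P\subseteq\cB$, and put
\[
 H_P=\langle S,\ \theta_e(\hS):e\in P\rangle,\qquad
 \Omega_P=\{0,1\}^P.
\]
The group $H_P$ is perfect and contains each $\theta_e'(\hS)$ with
$e\in P$. Taking commutators shows that $\pi(H_P)$ is the group
$S^{\Omega_P}$ of all functions depending only on the bits in $P$.

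Call $P$ \emph{compatible} if $H_P\cap\ker\pi$ is central in $H_P$. This
property passes to marked quotients, and a set consisting of one bit has
it. If $P$ is compatible, the universal central extension of
$S^{\Omega_P}$ gives an epimorphism
\begin{equation}\label{eq:Theta}
 \Theta_P:\hS^{\Omega_P}\longrightarrow H_P.
\end{equation}
A homomorphism from a perfect group has at most one lift through a
central extension. Hence the restrictions of $\Theta_P$ to the evident
copies of $\hS$ are $\theta_e$, $\theta_e'$ and the covering map
$\hS\to S$.

\begin{proposition}\label{prop:merge}
Let $P,Q$ be disjoint compatible sets of $2^m$ bits each. After one round
of $O(3^m)$ problems, $P\cup Q$ is compatible.
\end{proposition}

\begin{proof}
Number the points of $X$, and write $\tau_i$ for the ordered triple
$(3i-2,3i-1,3i)$. Let $y_1$ be the $3$-cycle on $\tau_1$, and let $y_2$
be the product of the $3$-cycles on $\tau_1,\ldots,\tau_5$. Let
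$L_1\le\hS$ be the preimage of $\Alt(X\setminus\{1,2,3\})$, and let
$L_2\le\hS$ be the preimage of the group $\Alt(5)$ permuting
$\tau_1,\ldots,\tau_5$. Choose $x_1\in L_1$ lifting a double
transposition, and $x_2\in L_2$ lifting
$(\tau_1\,\tau_2)(\tau_3\,\tau_4)$. Each $x_i$ has order $4$ and normally
generates $L_i$. Each $L_i$ is perfect and centralizes $y_i$.

\medskip\noindent\textbf{1. The relations to be obtained.}
We claim that, after solving $O(3^m)$ problems,
\begin{equation}\label{eq:mixed}
 \theta_e(L_i)\text{ commutes with }\theta_f(y_i)
 \qquad(e\in P,\ f\in P\cup Q,\ i=1,2).
\end{equation}
For $f\in P$, this already follows from \eqref{eq:Theta}. For $f\in Q$,
it suffices to make $\theta_e(x_i)$ commute with $\theta_f(y_i)$, since
we may then conjugate by the image of $L_i$ in $S$. Apply
Lemma~\ref{lem:three} to
\[
 U=\Theta_P\bigl(\langle x_i\rangle^{\Omega_P}\bigr),\qquad
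 V=\Theta_Q\bigl(\langle y_i\rangle^{\Omega_Q}\bigr).
\]
It remains to make one given $u\in U$ commute with one given $v\in V$ by
solving $O(1)$ problems.

Write $u$ as the image of a function $\Omega_P\to\langle x_i\rangle$, and
let $\Sigma$ be one of its at most four fibers. For $s\in\hS$, let
$\theta(s)$ be the image under $\Theta_P$ of the function equal to $s$
on $\Sigma$ and to $1$ elsewhere. Define $\theta'$ in the same way using
$\Omega_P\setminus\Sigma$. The element $v$ commutes with the centralizer
of $y_i$ in $S$. Thus $\theta$, $\theta'$ and their conjugates
$\theta^v$, $(\theta')^v$ are local, with $A=X$, $r=1$ and
$A_0=\supp y_i$. Use Lemma~\ref{lem:local} to make $\theta^v$ commute
with $\theta'$, and $\theta$ commute with $(\theta')^v$.

On $L_i$ we have $\theta\theta'=\theta^v(\theta')^v$, so
Lemma~\ref{lem:central}(2) shows that $v$ commutes with $\theta(x_i)$.
As $u$ is a product of powers of the elements $\theta(x_i)$ for the
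various fibers, this proves the claim. The rest of the proof uses no
further problems.

\medskip\noindent\textbf{2. A four-term identity.}
Fix $e\in P$. Let $\mathcal Y$ consist of $y_1\in S$ and the elements
$\theta_f(y_1)$ with $f\in P\cup Q$. By \eqref{eq:mixed}, each
$q\in\mathcal Y$ commutes with $\theta_e(L_1)$. It commutes with the
image of $L_1$ in $S$, and hence also with $\theta_e'(L_1)$. For ordered
triples $\iota,\kappa$ of distinct points, we may therefore define
\[
 q(\iota,\kappa)=q^{\theta_e(s)\theta_e'(t)},
\]
where $s,t\in\hS$ are any elements sending $\tau_1$ to $\iota$ and
$\kappa$, respectively.

If $q,q'\in\mathcal Y$, the triples $\iota,\iota'$ are disjoint, and
the triples $\kappa,\kappa'$ are disjoint, then
\begin{equation}\label{eq:disjoint}
 q(\iota,\kappa)\text{ commutes with }q'(\iota',\kappa').
\end{equation}
Indeed, conjugation by $\theta_e(\hS)\theta_e'(\hS)$ reduces this to the
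case $\iota=\kappa=\tau_1$ and $\iota'=\kappa'=\tau_2$. If $q,q'$ both
lie in $H_P$ or both lie in $H_Q$, use \eqref{eq:Theta}. Otherwise we
may assume that $q$ comes from $Q$ and $q'$ from $P$, and use
\eqref{eq:mixed} with $i=1$.

For disjoint $\iota_1,\iota_2$ and disjoint $\kappa_1,\kappa_2$, we claim
that
\begin{equation}\label{eq:four}
 q(\iota_1,\kappa_1)\,q(\iota_2,\kappa_2)
 =q(\iota_2,\kappa_1)\,q(\iota_1,\kappa_2).
\end{equation}
Let $\varepsilon(\iota_1,\iota_2;\kappa_1,\kappa_2)$ be the inverse of
the right side times the left side. The product
$\prod_{j=1}^5q(\tau_j,\tau_j)$ is $y_2$ or $\theta_f(y_2)$, so it
commutes with $\theta_e(x_2)$. Together with \eqref{eq:disjoint}, this
gives
\[
 \varepsilon(\tau_1,\tau_2;\tau_1,\tau_2)\,
 \varepsilon(\tau_3,\tau_4;\tau_3,\tau_4)=1.
\]
By conjugation, the same identity holds for any four disjoint triples
$\iota_j$ and any four disjoint triples $\kappa_j$. It follows that
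$\varepsilon$ is independent of its arguments and that
$\varepsilon^2=1$. By \eqref{eq:disjoint}, it then commutes with every
$q(\iota,\kappa)$. Both sides of \eqref{eq:four} have order dividing
$3$, so $\varepsilon^3=1$. Hence $\varepsilon=1$.

\medskip\noindent\textbf{3. Decomposing $H=H_{P\cup Q}$ along $e$.}
With the same disjointness conditions, put
\[
 \alpha_q(\iota_1,\iota_2)=q(\iota_2,\kappa)^{-1}q(\iota_1,\kappa),
 \qquad
 \beta_q(\kappa_1,\kappa_2)=q(\iota,\kappa_2)^{-1}q(\iota,\kappa_1).
\]
By \eqref{eq:four}, the first expression equals
$q(\iota_1,\kappa')q(\iota_2,\kappa')^{-1}$ for every $\kappa'$ disjoint
from $\kappa$, so it is independent of $\kappa$. Similarly, by
\eqref{eq:four} and \eqref{eq:disjoint}, the second is independent of
$\iota$.

Let $K_e^0$ be generated by all the elements
$\alpha_q(\iota_1,\iota_2)$, and $K_e^1$ by all the elements
$\beta_q(\kappa_1,\kappa_2)$. Choosing $\kappa$ disjoint from
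$\kappa_1,\kappa_2$, and $\iota$ disjoint from $\iota_1,\iota_2$, we see
from \eqref{eq:disjoint} that these subgroups commute. The group
$\pi(K_e^j)$ is trivial where $\omega_e=j$.

The products of two disjoint $3$-cycles generate $\hS$. Taking $q=y_1$
therefore gives $\theta_e(\hS)\le K_e^0$ and $\theta_e'(\hS)\le K_e^1$.
For the same reason, the identity
\[
 q(\iota_2,\iota_2)^{-1}q(\iota_1,\iota_1)
 =\beta_q(\iota_1,\iota_2)\,\alpha_q(\iota_1,\iota_2)
\]
shows that $K_e^0K_e^1$ contains every $\theta_f(\hS)$ with
$f\in P\cup Q$. Thus $H=K_e^0K_e^1$, and both factors are normal in $H$.

\medskip\noindent\textbf{4. The kernel is central.}
For $P'\subseteq P$ and $\xi\in\{0,1\}^{P'}$, put
$K_\xi=\prod_{e\in P'}K_e^{\xi_e}$. Let $Z=H\cap\ker\pi$.

First take $P'=P$. Modulo $K_\xi$, each $\theta_e$ with $e\in P$ is
either trivial or equal to $\hS\to S$, so $H=H_QK_\xi$. Write an element
of $Z$ as $hz$ with $h\in H_Q$ and $z\in K_\xi$. The function $\pi(z)$,
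and hence $\pi(h)$, is trivial at every $\omega$ extending $\xi$. Since
$\pi(h)$ depends only on the bits in $Q$, it is trivial everywhere.
Compatibility of $Q$ makes $h$ central in $H_Q$. Hence $[Z,H]\le K_\xi$
for all $\xi\in\{0,1\}^P$.

Next, suppose that a subgroup $Z'$ lies in $K_\xi$ for every
$\xi\in\{0,1\}^{P'}$, and let $e\in P'$. For
$\eta\in\{0,1\}^{P'\setminus\{e\}}$, the image of $Z'$ in $H/K_\eta$
lies in the images of both $K_e^0$ and $K_e^1$, and is therefore central.
Thus $[Z',H]\le K_\eta$ for every such $\eta$. Removing the bits of $P$
one at a time shows that $Z$ lies in a term of the upper central series
of $H$. Since $H$ is perfect, Gr\"un's lemma implies that $Z$ is
central.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It remains to supply the elements to which Proposition~\ref{prop:bit}
applies, and to eliminate them afterwards. We do both with essentially
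one relation per element.

\subsection{Adjoining generators in batches}

Suppose that
\[
 X=E\sqcup Y,\qquad
 Y=\Delta_0\sqcup\Delta_1\sqcup\cdots\sqcup\Delta_k,
\]
where the sizes of the $\Delta_j$ are distinct odd primes. Put
$\Delta=\Delta_1\cup\cdots\cup\Delta_k$, and assume that
\begin{equation}\label{eq:room}
 k(|\Delta|+1)\le|\Delta_0|.
\end{equation}

\begin{proposition}\label{prop:batch}
Let $G$ be a marked group, let $w_1,\ldots,w_k\in\ker\pi$ be supported
on $E$, and let $\bar a_1,\ldots,\bar a_k\in\Alt(E)^\Omega$. By adjoining
$k$ generators $a_1,\ldots,a_k$ and imposing $k+2$ relations, we can
obtain a marked group in which, for every $j$,
\[
 \pi(a_j)=\bar a_j,\qquad a_j\text{ is supported on }E,\qquad w_j=1.
\]
\end{proposition}

\begin{proof}
Mark the free product of $G$ with the free group on the $a_j$ by setting
$\pi(a_j)=\bar a_j$. Let $y_j$ be a full cycle on $\Delta_j$, and put
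$y=y_0y_1\cdots y_k\in\Alt(Y)$. Each $y_j$ is a power of $y$. Since
$\bar a_j$ commutes with the diagonal copy of $\Alt(Y)$, all the
relations below hold after applying $\pi$.

\medskip\noindent\textbf{1. One relation for each generator.}
Impose
\begin{equation}\label{eq:own}
 a_j^y=w_ja_j\qquad(1\le j\le k).
\end{equation}
As $w_j$ commutes with $\Alt(Y)$, for $h\in\Alt(Y)$ we have
$(h^{a_j})^y=(h^y)^{w_ja_j}=(h^y)^{a_j}$. Iteration gives
\begin{equation}\label{eq:covariance}
 (h^{a_j})^z=(h^z)^{a_j}
 \qquad\bigl(h\in\Alt(Y),\ z\in\langle y\rangle\bigr).
\end{equation}
In particular, the centralizer $B_j$ of $a_j$ in $\Alt(Y)$ is normalized
by $y$. Put $t_j(h)=h^{a_j}h^{-1}$. For $h,h'\in\Alt(Y)$, a
rearrangement gives
\begin{equation}\label{eq:difference}
 t_j(h)=t_j(h')\quad\Longrightarrow\quad h^{-1}h'\in B_j.
\end{equation}

\medskip\noindent\textbf{2. Commutation with $\Alt(\Delta_0)$.}
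Choose distinct $u,u'\in\Delta_0$ and points $p_j\in\Delta_j$. Put
$h_j=(u,u',p_j)$, and impose
\[
 t_1(h_1)\cdots t_k(h_k)=1.
\]
By \eqref{eq:covariance}, the element $y_j$ commutes with $t_i(h_i)$ for
$i\ne j$. It therefore commutes with $t_j(h_j)$, so
$t_j(h_j)=t_j(h_j^{y_j})$. By \eqref{eq:difference}, the group $B_j$
contains
\[
 h_j^{-1}h_j^{y_j}=(u,p_j,p_j^{y_j}).
\]
The $\langle y\rangle$-conjugates of this $3$-cycle generate
$\Alt(\Delta_0\cup\Delta_j)$. Thus $\Alt(\Delta_0)\le B_j$ for all $j$.

\medskip\noindent\textbf{3. Commutation with $\Alt(Y)$.}
By \eqref{eq:room}, there are disjoint sets
$I_1,\ldots,I_k\subseteq\Delta_0$ of size $|\Delta|+1$. Choose
$g_j\in\Alt(I_j\cup\Delta)$ with $\Delta\subseteq I_j^{g_j}$, and impose
\[
 t_1(g_1)\cdots t_k(g_k)=1.
\]
An element $s\in\Alt(I_j)$ commutes with every $a_i$, and with $g_i$ for
$i\ne j$. Hence $t_j(g_j)=t_j(g_j^s)$, and \eqref{eq:difference} gives
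$(s^{-1})^{g_j}s\in B_j$. It follows that $\Alt(I_j^{g_j})\le B_j$. The
set $I_j^{g_j}$ contains $\Delta$ and a point of $\Delta_0$, so
$B_j=\Alt(Y)$.

Thus $a_j$ is supported on $E$. In particular, it commutes with $y$, and
\eqref{eq:own} gives $w_j=1$.
\end{proof}

\subsection{Completion of the construction}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
\noindent\textbf{1. Choosing the parameters.}
Let $k$ be a large power of $4$, and put
\[
 b=k^{11/2},\qquad M=k^2b=k^{15/2}.
\]
Both numbers are powers of $2$. Let $|E|=3b$, let
$|\Delta_1|,\ldots,|\Delta_k|$ be the first $k$ odd primes, and let
$|\Delta_0|$ be a prime between $k^6$ and $2k^6$. Then
$|\Delta|=O(k^3)$. For large $k$, condition \eqref{eq:room} holds, and
$N=|X|$ satisfies $k^6\le N\le3k^6$ and $|E|\le N/4$.

Choose disjoint $3$-cycles $\gamma_1,\ldots,\gamma_b$ in $\Alt(E)$. Let
$\cB$ be the set of the $M$ triples $(l,j,i)$ with $1\le l,j\le k$ and
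$1\le i\le b$. Define $\bar a_{lj}\in\Alt(E)^\Omega$ by
\[
 \bar a_{lj}(\omega)=\prod_{i=1}^b\gamma_i^{\,\omega_{(l,j,i)}}.
\]
We start with the marked group $S$, presented with $3$ generators and
$7$ relations as in \cite{GKKL}, and put $w_{0j}=1$ for $1\le j\le k$.

\medskip\noindent\textbf{2. Adjoining $k$ batches.}
For $l=1,\ldots,k$ in turn, we proceed as follows. Apply
Proposition~\ref{prop:batch} to the elements $w_{l-1,j}$ and
$\bar a_{lj}$. This adds $k$ generators $a_{lj}$ and $k+2$ relations.
Afterwards each $a_{lj}$ is supported on $E$, and each $w_{l-1,j}$ is
trivial.

Next, apply Proposition~\ref{prop:bit} simultaneously to the $kb$ bits
$(l,j,i)$, using $a_{lj}$ and $\gamma_i$. Each of the four rounds
contains
\[
 O(kb\,|E|)=O(kb^2)=O(k^{12})=O(N^2)
\]
problems. By Proposition~\ref{prop:grid}, all these bits acquire
splittings after imposing $O(1)$ relations. Finally, put
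\begin{equation}\label{eq:pending}
 w_{lj}=a_{lj}^{-1}\prod_{i=1}^b\theta_{(l,j,i)}(\gamma_i).
\end{equation}
This element lies in $\ker\pi$ and is supported on $E$, as required for
the next batch.

After the last batch, impose the $k$ relations $w_{kj}=1$. All the
elements \eqref{eq:pending} are now trivial, so the group is generated
by $S$ and the subgroups $\theta_e(\hS)$. In other words, it equals
$H_{\cB}$.

\medskip\noindent\textbf{3. Making all the bits compatible.}
Suppose that $\cB$ has been partitioned into compatible sets of size
$2^m<M$; this holds initially with $m=0$. Pair these sets and apply
Proposition~\ref{prop:merge} to all the pairs in a single round. The
number of problems is
\[
 O\bigl(2^{-m}M\cdot3^m\bigr)=O\bigl(M^{\log_23}\bigr)=O(N^2),
\]
because $\tfrac{15}{2}\log_23<12$. By Proposition~\ref{prop:grid}, the
round costs $O(1)$ relations. After $\log_2M=O(\log k)$ rounds, the set
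$\cB$ is compatible.

Let $G$ be the resulting group. Then $G=H_{\cB}$ is a perfect central
extension of $S^\Omega=\Alt(N)^{2^M}$, and it is finite by
\eqref{eq:Theta}. Its presentation has $k^2+3$ generators and
\[
 7+k\bigl(k+2+O(1)\bigr)+k+O(\log k)=k^2+O(k)
\]
relations.
\end{proof}

\subsection{The generator rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Given a large integer $k$, let $k_0$ be the largest power of $4$ with
$Ck_0\le k$. Let $G$ be the group provided by
Theorem~\ref{thm:construction} for $k_0$. Then $\df(G)\ge-k$.

We use Hall's counting argument. Put $M=k_0^{15/2}$. The coordinate
projections give $2^M$ distinct homomorphisms $G\to\Alt(N)$, and each is
determined by its values on a generating set. Hence
$2^M\le(N!)^{d(G)}$, and
\[
 d(G)\ge\frac{M}{N\log_2N}
     \ge\frac{k_0^{3/2}}{3\log_2(3k_0^6)}.
\]
Since $k/(4C)<k_0\le k/C$, the theorem follows.
\end{proof}

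\end{document}
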